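# Bloch waves and exponentially decaying eigenvectors for almost Mathieu operators with a complex phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Riedel's theorem on the operators
$$(h(x)\xi)_n=\xi_{n+1}+\xi_{n-1}+\beta\left(xe^{2\pi\alpha ni}+x^{-1}e^{-2\pi\alpha ni}\right)\xi_n$$
on $\ell^2(\mathbb Z)$. Suppose that $\beta\ge1$, $\delta>1$ and $|\sin\pi\alpha n|^{1/n}\to1$. Then each point $\chi$ of the spectrum of $h(\delta)$ is an eigenvalue of some $h(x\delta)$, $|x|=1$, with an eigenvector obeying
$$\limsup_{|n|\to\infty}|\xi_n|^{1/|n|}\le(\beta\delta)^{-1}.$$
The quantities $\chi$, $x\delta$ and $\xi_0\xi_k$ are analytic functions on a covering of the resolvent set of $h(1)$. The eigenvectors are obtained as Laurent coefficients of Bloch waves of the dual operator.

## Introduction

Riedel [Ri] showed that an almost Mathieu operator with coupling $\beta>1$ and a non-real phase has an eigenvalue problem which can be solved completely. The spectrum of $h(\delta)$ is a level curve of a logarithmic potential, and each of its points becomes an eigenvalue after a rotation of $\delta$. Eigenvalues, phases and eigenvectors are parametrized by one Riemann surface. Our purpose is to give a simple proof of this result, that is, of Theorem 2.16 of [Ri] together with Propositions 2.9 and 2.12. The diophantine condition and the rate of decay are unchanged, and the value $\beta=1$ is included.

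The original proof generates decay with a special automorphism of the rotation algebra. It obtains the eigenvectors by compactness, at unknown phases, and must then identify those phases and prove analyticity. For this it draws on $K$-theory and on three other papers. Today the natural alternative would be Avila's global theory [A], which describes the spectra and gives uniform hyperbolicity at complex phases; see [LZC] for its application to this model, and [WWYZ] for the spectra of the dual, Hatano–Nelson, operators. That route depends on the continuity of the Lyapunov exponent ([BJ], [AJS]), the quantization of the acceleration, and the criterion for uniform hyperbolicity by regularity.

None of these results is used here. Apart from elementary analysis, we quote only the basic properties of the irrational rotation algebra and the classical theorem on the upper limit of a sequence of subharmonic functions. There are two main steps.

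The first shows that the spectra of $h(1)$ and $h(\delta)$ are disjoint. A bounded solution halves the growth rate of the transfer matrix across $[-n,n]$, and such a drop can occur only on a polar set of phases. One Wronskian then finishes the argument.

The second step concerns an energy in the resolvent set of $h(1)$. There a scalar cohomological equation turns the decaying solution into a Bloch wave, whose multiplier is explicit and which is analytic in the energy from the start. We use this twice. The Bloch waves of $h$ determine an annulus on which those of the dual operator exist. The Laurent coefficients of the latter are the eigenvectors, and the width of the annulus is their rate of decay.

Several of the ideas have a history. The passage from Bloch waves to dual eigenvectors is due to Aubry and André [AA]. The Floquet exponent and Bloch waves on the resolvent set go back to Johnson and Moser [JM] and Moser and Pöschel [MP]. The closest precursor of Lemma 2.1 is the more general Lemma 4.1 of Avila, Jitomirskaya and Sadel [AJS], proved there with Brownian motion, continued fractions and cone fields. Our proof instead uses Herman's lower bound [H] and applies to the phase an upper envelope argument which Simon [S] applied to the energy; see also [GS].

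Paragraph 1 fixes the notation and recalls duality. The two steps occupy paragraphs 2 and 3, and the theorem is assembled in paragraph 4. Two standard facts are proved in the appendix.

## 1. Duality

Let $\alpha$ be irrational, $q=e^{2\pi\alpha i}$ and $\beta\ge1$. Let $e_n$ be the standard basis of $\ell^2(\mathbb Z)$, and let $dy$ denote normalized Haar measure on the unit circle $\mathbb T$. Put $(u\xi)_n=\xi_{n+1}$ and $(v\xi)_n=q^n\xi_n$, so that $uv=qvu$. For $y\ne0$ let
$$J(y)=a(u+u^*)+b(yv+y^{-1}v^*).$$
We write $J=h$ if $(a,b)=(1,\beta)$ and $J=\widehat h$ if $(a,b)=(\beta,1)$. The letter $J$ stands for either family, and $\widehat J$ for the other one. The matrix of $J(y)$ is symmetric, and $uJ(y)=J(qy)u$.

For $r>0$ let $\ell^2_r$ be the Hilbert space of sequences with $\sum r^{-2n}|\xi_n|^2<\infty$. The symbol $Sp$ always refers to $\ell^2(\mathbb Z)$. For $|y|=1$ and $|x|=r$,
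$$\chi-J(y)\text{ is invertible on }\ell^2_r\iff\chi\notin Sp(\widehat J(x)).\tag{1.1}$$
Indeed, $J(y)$ on $\ell^2_r$ is unitarily equivalent to $a(ru+r^{-1}u^*)+b(yv+\bar yv^*)$ on $\ell^2(\mathbb Z)$. The $C^*$-algebra generated by $u$ and $v$ is universal for the relation $uv=qvu$ and has a unique tracial state $\tau$ ([D], Chapter VI). So it has an automorphism $u\mapsto(x/r)v$, $v\mapsto\bar yu^*$, and this sends the last operator to $\widehat J(x)$.

It follows that $Sp(J(x))$ depends only on $|x|$. For $|x|=1$ it is the same set $\Sigma\subset\mathbb R$ for both families. Let $\mathcal R=\mathbb C\setminus\Sigma$. Since automorphisms preserve $\tau$, the two families also share the probability measure $\mu$ on $\Sigma$ defined by
$$\int s^k\,d\mu(s)=\tau(J(1)^k)=\int_{\mathbb T}\langle J(y)^ke_n,e_n\rangle\,dy,\qquad k\ge0,\ n\in\mathbb Z.\tag{1.2}$$

To verify the left side of (1.1), it is enough to find a matrix $g$ such that, entrywise,
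$$(\chi-J(y))g=g(\chi-J(y))=1,\qquad |g(j,n)|\,r^{n-j}\le C\theta^{|j-n|}\quad\text{for some }\theta<1.\tag{1.3}$$

Finally, the Wronskian $a(\psi_n\eta_{n+1}-\psi_{n+1}\eta_n)$ of two solutions of $J(y)\psi=\chi\psi$ is independent of $n$. It vanishes exactly when they are linearly dependent. In particular, *on a half-line, a bounded solution and a solution tending to zero are linearly dependent.*

## 2. The spectra of $h(1)$ and $h(\delta)$ are disjoint

No diophantine condition is needed in this paragraph. We use the following theorem of Brelot, Cartan and Hartogs ([Ra], Theorem 3.4.3). Let $\ell_n$ be subharmonic functions on a plane domain, locally uniformly bounded above. Let $\ell=\limsup\ell_n$, and let $\ell^*$ be its upper semicontinuous regularization. Then:

- (a) $\ell^*$ is subharmonic, and $\ell=\ell^*$ outside a polar set.
- (b) If $\varphi\ge\ell$ is continuous, then $\max(\ell_n,\varphi)\to\varphi$ locally uniformly.

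A polar set has one-dimensional Hausdorff measure zero ([AG], §5.9). It therefore misses almost every circle centered at the origin.

**2.1 Lemma.** *Let $\chi\in\mathbb C$. Then $\chi\notin Sp(h(r))$ for almost every $r>1$.*

**Proof:** For $x\neq0$ put
$$A(x)=\begin{pmatrix}\chi-\beta(x+x^{-1})&-1\\1&0\end{pmatrix},\qquad T_n(x)=A(q^{n-1}x)\cdots A(q^{-n}x),\qquad \ell_n=\frac1{2n}\log\|T_n\|.$$
The $\ell_n$ are subharmonic, non-negative and locally uniformly bounded. Since $T_n(qx)=A(q^nx)T_n(x)A(q^{-n}x)^{-1}$, the functions $\ell$ and $\ell^*$ are invariant under $x\mapsto qx$. By semicontinuity, $\ell^*(x)=L(|x|)$ for some function $L$. A radial subharmonic function is convex in $\log|x|$, so $L$ is continuous. Hence (b) gives
$$\max_{|x|=r}\|T_n(x)\|\le e^{2nL(r)+o(n)}.\tag{2.1}$$
The upper left entry of $T_n$ is a Laurent polynomial whose coefficient of $x^{2n}$ has modulus $\beta^{2n}$. By Cauchy's inequality, $L(r)\ge\log\beta r>0$ for $r>1$.

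Now let $r>1$ and $\chi\in Sp(h(r))$. By A1 there is an $x$ with $|x|=r$ for which $h(x)\xi=\chi\xi$ has a bounded solution $\xi\ne0$. Choose a second solution $\eta$ such that
$$Y_n=\begin{pmatrix}\xi_n&\eta_n\\ \xi_{n-1}&\eta_{n-1}\end{pmatrix}$$
has determinant one. Any product of $2n$ consecutive factors $A(q^jx)$ is a value of $T_n$ on the circle of radius $r$, and has the same norm as its inverse. Thus (2.1) implies $|\eta_k|\le e^{|k|L(r)+o(|k|)}$.

The entries of $T_n(x)=Y_nY_{-n}^{-1}$ have the form $\xi_j\eta_k-\eta_j\xi_k$ with $|j|,|k|\le n+1$. As $\xi$ is bounded, $\|T_n(x)\|\le e^{nL(r)+o(n)}$. Therefore
$$\ell(x)\le\tfrac12L(r)<\ell^*(x).$$
So the circle of radius $r$ meets the polar set in (a). ∎

**2.2 Proposition.** *$Sp(h(\delta))\subset\mathcal R$ for every $\delta>1$.*

**Proof:** Let $\chi\in\Sigma$. By A1 there are $y\in\mathbb T$ and a bounded solution $\psi\ne0$ of $\widehat h(y)\psi=\chi\psi$. By Lemma 2.1 and (1.1), $\chi-\widehat h(y)$ is invertible on $\ell^2_r$ for some $r\in(1,\delta)$. The matrix $g$ of its inverse satisfies $|g(j,n)|\le Cr^{j-n}$.

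Fix $n$. The sequence $(g(j,n))_{j\le n}$ is a solution on a half-line, and it tends to zero as $j\to-\infty$. Hence it equals $(c\psi_j)_{j\le n}$ for some $c$. Suppose $c\ne0$. Then $\psi\in\ell^2_r$, because on the left it is a multiple of a column of $g$ and on the right it is bounded. This contradicts invertibility.

Thus $g(j,n)=0$ for $j\le n$. Consequently $|g(j,n)|\delta^{n-j}\le C(r/\delta)^{|j-n|}$ for all $j,n$. By (1.3) and (1.1), $\chi\notin Sp(h(\delta))$. ∎

## 3. Bloch waves on the resolvent set

From now on we assume
$$\lim_{n\to\infty}|\sin\pi\alpha n|^{-1/n}=1.\tag{3.1}$$
With the principal branch of the logarithm, define
$$F(\chi)=\exp\int\log(\chi-s)\,d\mu(s)\quad(\chi\notin\mathbb R),\qquad M(\chi)=\exp\int\log|\chi-s|\,d\mu(s)\quad(\chi\in\mathcal R).$$
Fix $\chi_0\in\mathcal R$ and an annulus $K=\{\rho^{-1}\le|y|\le\rho\}$, $\rho>1$, with interior $K^\circ$, such that
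$$\chi_0\notin Sp(J(y))\quad\text{for all }y\in K.\tag{3.2}$$
This always holds if $\rho$ is close enough to $1$.

Let $S(\chi,y)$ be the space of square summable sequences $(\psi_n)_{n\ge0}$ which satisfy $J(y)\psi=\chi\psi$ at the sites $n\ge1$. By the Wronskian, its dimension is at most one.

**3.1 Lemma.** *There are a disc $D\subset\mathcal R$ centered at $\chi_0$ and an analytic function $\psi$ on $D\times K^\circ$ such that $\psi(\chi,y)$ is a non-zero element of $S(\chi,y)$.*

**Proof:** Let $g_y$ be the matrix of $(\chi_0-J(y))^{-1}$. Its columns number $0$ and $-1$, restricted to $n\ge0$, lie in $S(\chi_0,y)$ and are analytic in $y$ near $K$. They cannot both vanish. Otherwise symmetry would give $g_y(-1,0)=g_y(0,0)=g_y(1,0)=0$, contradicting $(\chi_0-J(y))g_y=1$.

So one of them has only finitely many zeros in $K$. Dividing it by a polynomial in $y$, we get an analytic $\psi^0(y)\in S(\chi_0,y)$ with no zeros in $K$. Extend $\psi^0(y)$ by zero to $n<0$. Then $(\chi_0-J(y))\psi^0(y)$ is supported in $\{-1,0\}$. Therefore, for $\chi$ near $\chi_0$, the restriction $\psi(\chi,y)$ of
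$$(\chi-J(y))^{-1}(\chi_0-J(y))\psi^0(y)$$
to $n\ge0$ lies in $S(\chi,y)$. It equals $\psi^0(y)$ at $\chi=\chi_0$, so it has no zeros on $D\times K$ if $D$ is small. ∎

In what follows we often suppress the variable $\chi$.

**3.2 Proposition.** *There are analytic functions $\kappa$ on $D$ and $f$ on $D\times K^\circ$ such that for each $\chi\in D$ we have $f\not\equiv0$, $0<|\kappa|<1$, and*
$$a\left(\kappa f(qy)+\kappa^{-1}f(q^{-1}y)\right)+b(y+y^{-1})f(y)=\chi f(y),\tag{3.3}$$
$$a/\kappa\in q^{\mathbb Z}F(\chi)\quad\text{if }\chi\notin\mathbb R.\tag{3.4}$$

**Proof:** The shift maps $S(\chi,y)$ injectively into $S(\chi,qy)$. Hence
$$\psi_{n+1}(y)=c(y)\psi_n(qy),\qquad n\ge0,\tag{3.5}$$
where $c$ is analytic and has no zeros on $D\times K^\circ$.

Take $\chi\in D\setminus\mathbb R$ and $y\in\mathbb T$. The compression $J_+(y)$ of $J(y)$ to the sites $n\ge1$ is self-adjoint, and $(\psi_n)_{n\ge1}=a\psi_0(\chi-J_+(y))^{-1}e_1$. Thus $\psi_0\ne0$, and
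$$c(y)=m(y)\frac{\psi_0(y)}{\psi_0(qy)},\qquad\text{where } m(y)=a\langle(\chi-J_+(y))^{-1}e_1,e_1\rangle.$$
By A2, $m$ has a continuous logarithm on $\mathbb T$, and $\exp\int\log m\,dy=a/F(\chi)$. Write $\psi_0(y)=y^ke^{\sigma(y)}$ with $k\in\mathbb Z$ and $\sigma$ continuous on $\mathbb T$. Then
$$c(y)=q^{-k}\exp\left(\log m(y)+\sigma(y)-\sigma(qy)\right).$$
So $c$ has winding number zero, and therefore has an analytic logarithm $\sum_n\gamma_n(\chi)y^n$ on all of $D\times K^\circ$. Put $\kappa=e^{\gamma_0}$. Averaging the logarithm over $\mathbb T$ gives $\kappa=q^{-k}a/F(\chi)$, which is (3.4).

Since $|q^n-1|=2|\sin\pi\alpha n|$, condition (3.1) shows that
$$\varphi(y)=\sum_{n\ne0}\frac{\gamma_n\,y^n}{q^n-1}$$
converges locally uniformly on $D\times K^\circ$. We have $c(y)=\kappa e^{\varphi(qy)-\varphi(y)}$. Let $f=e^\varphi\psi_0$. Iterating (3.5) gives
$$e^{\varphi(y)}\psi_n(y)=\kappa^nf(q^ny),\qquad n\ge0.$$
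Hence $f\not\equiv0$, and the difference equation for $\psi$ becomes (3.3). Finally, $\kappa^nf(q^n)$ tends to zero, whereas $f(q^n)$ does not, because the $q^n$ accumulate at every point of $\mathbb T$. So $|\kappa|<1$. ∎

**3.3 Corollary.** (i) *For $\kappa$ and $f$ as in Proposition 3.2 and each $\chi\in D$, the function*
$$W(y)=a\left(\kappa^{-1}f(y)f(q^{-1}y^{-1})-\kappa f(qy)f(y^{-1})\right)$$
*is a non-zero constant on $\mathbb T$.*

(ii) *Let $\chi\in\mathcal R$ and $R=M(\chi)/a$. Then $R>1$, and $\chi\notin Sp(\widehat J(x))$ whenever $R^{-1}<|x|<R$ or $|x|>R$.*

**Proof:** By (3.3), the two-sided sequence $\psi^+_n=\kappa^nf(q^n)$ is a non-zero solution of $J(1)\psi=\chi\psi$. So is $\psi^-_n=\psi^+_{-n}$, because the potential of $J(1)$ is even. They are linearly independent, for otherwise $\psi^+$ would be an eigenvector of $J(1)$ in $\ell^2(\mathbb Z)$. Their Wronskian at the site $n$ is $W(q^n)$. This proves (i).

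For (ii), apply Proposition 3.2 with $\chi_0=\chi$ and a thin annulus. By (3.4) and continuity, $R=|\kappa|^{-1}>1$. Both of the matrices
$$g(j,n)=W^{-1}\psi^+_{\max(j,n)}\psi^-_{\min(j,n)},\qquad g'(j,n)=g(j,n)-W^{-1}\psi^-_j\psi^+_n$$
are two-sided matrix inverses of $\chi-J(1)$. The first is $O(R^{-|j-n|})$, so it satisfies (1.3) for $R^{-1}<r<R$. The second vanishes for $j\le n$ and is $O(R^{j-n})$ for $j>n$, so it satisfies (1.3) for $r>R$. Now use (1.1). ∎

## 4. The Riemann surface and the eigenvectors

Call an analytic function on a disc in $\mathcal R$ a *branch* if its value at every non-real $\chi$ lies in $q^{\mathbb Z}F(\chi)/\beta$. Proposition 3.2 for $J=\widehat h$ provides a branch, namely $1/\kappa$, near every point of $\mathcal R$. Two branches on the same disc differ by a constant factor $q^k$, since an analytic function with countably many values is locally constant.

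The germs of branches therefore form a covering $p:\widetilde{\mathcal R}\to\mathcal R$. Evaluation of germs is an analytic function $G$ on $\widetilde{\mathcal R}$, and multiplication of germs by $q$ is a covering transformation $\omega$. We have
$$G\circ\omega=qG,\qquad |G(z)|=M(p(z))/\beta>1,$$
where the inequality is Corollary 3.3(ii) for $J=\widehat h$.

The surface of [Ri] is that of the analytic continuation of $F/\beta$, which is a component of $\widetilde{\mathcal R}$. The setting of [Ri] includes the assumption that $\omega$ acts on this component, in which case the component is all of $\widetilde{\mathcal R}$. (For $\beta>1$ this holds because the gap with label $1$ is open, [AYZ], Theorem 1.1. Nothing below depends on it.)

**4.1 Theorem.** *Let $\beta\ge1$ and let $\alpha$ satisfy (3.1). There are vectors $\xi^{(z)}\in\ell^2(\mathbb Z)\setminus\{0\}$, $z\in\widetilde{\mathcal R}$, with the following properties.*

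(i) *For every $z\in\widetilde{\mathcal R}$,*
$$h(G(z))\xi^{(z)}=p(z)\xi^{(z)},\qquad\limsup_{|n|\to\infty}|\xi^{(z)}_n|^{1/|n|}\le(\beta|G(z)|)^{-1}.$$

(ii) *For every $k\in\mathbb Z$, the function $\vartheta_k(z)=\xi^{(z)}_0\xi^{(z)}_k$ is analytic on $\widetilde{\mathcal R}$, and*
$$\vartheta_k(\omega^n(z))=\xi^{(z)}_n\xi^{(z)}_{n+k},\qquad n\in\mathbb Z.$$

(iii) *For every $\delta>1$,*
$$Sp(h(\delta))=\{p(z):|G(z)|=\delta\}.$$
*Thus each $\chi\in Sp(h(\delta))$ is an eigenvalue of $h(x\delta)$ for some $x\in\mathbb T$, with an eigenvector satisfying $\limsup|\xi_n|^{1/|n|}\le(\beta\delta)^{-1}$.*

**Proof:** Call an eigenvector $\xi\in\ell^2(\mathbb Z)$ of $h(x)$ *normalized* if
$$\beta\sum_n\left(xq^n-x^{-1}q^{-n}\right)\xi_n^2=1.\tag{4.1}$$
Eigenspaces are one-dimensional, by the Wronskian. So a normalized eigenvector is determined up to sign by $x$ and the eigenvalue.

Let $z_0\in\widetilde{\mathcal R}$, $\chi_0=p(z_0)$ and $1<\rho<M(\chi_0)=\beta|G(z_0)|$. Corollary 3.3(ii) for $J=h$ says that (3.2) holds for $\widehat h$ with this $\rho$. Let $\kappa$ and $f$ be given by Proposition 3.2 for $J=\widehat h$. Its conclusions are preserved when $(\kappa,f)$ is replaced by $(q^{-k}\kappa,y^kf)$, so we may assume that the germ of $1/\kappa$ at $\chi_0$ is $z_0$. This identifies $D$ with a neighborhood of $z_0$ on which $G=1/\kappa$. Expand
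$$f(y)=\sum_n\xi_ny^{-n}.$$
The coefficients are analytic on $D$ and satisfy $\limsup|\xi_n|^{1/|n|}\le\rho^{-1}$. Comparing coefficients in (3.3) gives
$$\beta\left(Gq^n+G^{-1}q^{-n}\right)\xi_n+\xi_{n+1}+\xi_{n-1}=\chi\xi_n,$$
that is, $h(G)\xi=\chi\xi$.

For $x=G$, the left side of (4.1) is the mean of $W$ over $\mathbb T$. It is analytic on $D$, and it has no zeros by Corollary 3.3(i). Dividing $\xi$ by an analytic square root of it, we obtain normalized eigenvectors which are analytic near $z_0$.

For each $z$, let $\xi^{(z)}$ be either of the two normalized eigenvectors of $h(G(z))$ for $p(z)$. They do not depend on $\rho$, so letting $\rho$ increase to $\beta|G(z_0)|$ proves (i).

The products $\xi_0^{(z)}\xi_k^{(z)}$ do not depend on the choice of sign, so they are analytic. Moreover, $u^n\xi^{(z)}$ is a normalized eigenvector of $h(q^nG(z))$ for $p(z)$. Hence $\xi^{(\omega^n(z))}=\pm u^n\xi^{(z)}$, which proves (ii).

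Let $\chi\in Sp(h(\delta))$. By Proposition 2.2, $\chi=p(z)$ for some $z$. Corollary 3.3(ii) for $J=\widehat h$ then forces $\delta=M(\chi)/\beta=|G(z)|$. Conversely, if $|G(z)|=\delta$, then $p(z)\in Sp(h(G(z)))=Sp(h(\delta))$ by (i). The last assertion follows with $x=G(z)/\delta$. ∎

**Remarks.** 1) Differentiate $h(G)\xi=\chi\xi$ with respect to $\chi$ and pair the result bilinearly with $\xi$. By (4.1),
$$\sum_n\left(\xi_n^{(z)}\right)^2=\frac{G'}{G}=\int(p(z)-s)^{-1}d\mu(s).$$
Up to sign, this is the normalization used in [Ri].

2) Suppose $\chi_j\in\mathcal R$ tends to $\chi\in\Sigma$ and $M(\chi_j)/\beta\to\delta>1$. Since invertibility is an open condition, (iii) gives $\chi\in Sp(h(\delta))$, contrary to Proposition 2.2. Hence $M$ tends to $\beta$ at every point of $\Sigma$. So $\log(M/\beta)$ is the Green function of $\mathcal R$, the set $\Sigma$ is regular, and $\mu$ is its equilibrium measure. This is the remaining part of Proposition 2.12 of [Ri].

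The same construction accounts for all eigenvectors.

**4.2 Corollary.** *Let $|x|>1$ and $h(x)\eta=\chi\eta$ with $\eta\in\ell^2(\mathbb Z)\setminus\{0\}$. Then $x=G(z)$, $\chi=p(z)$ and $\eta\in\mathbb C\xi^{(z)}$ for some $z\in\widetilde{\mathcal R}$.*

**Proof:** By (iii), $\chi=p(z_0)$ with $|G(z_0)|=|x|$. Let $f$ be as in the proof of the theorem, and let $f_1=\sum\eta_ny^{-n}\in L^2(\mathbb T)$. For almost every $y\in\mathbb T$, the sequences $x^{-n}f_1(q^ny)$ and $G(z_0)^{-n}f(q^ny)$ both lie in the one-dimensional space $S(\chi,y)$ of $\widehat h$. So $t=f_1/f$ satisfies $t(qy)=xG(z_0)^{-1}t(y)$ almost everywhere. By ergodicity $|t|$ is a non-zero constant. Comparing Fourier coefficients gives $x=q^kG(z_0)$ for some $k$. Take $z=\omega^k(z_0)$. ∎

## Appendix

Both facts below are standard. The first begins with the usual compactness argument, which also appears in Lemma 2.4 of [Ri]. The second is the complex form of the Thouless formula (cf. [JM]).

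**A1.** *If $r>0$ and $\chi\in Sp(J(r))$, then $J(x)\xi=\chi\xi$ has a non-zero bounded solution for some $x$ with $|x|=r$.*

**Proof:** Suppose there is none, and let $B=\chi-J(r)$. Then $\|\xi\|_\infty\le C\|B\xi\|_\infty$ for all bounded $\xi$. For otherwise we could take unit vectors $\xi^{(j)}\in\ell^\infty(\mathbb Z)$ with $\|B\xi^{(j)}\|_\infty\to0$, and shift each so that its entry at $0$ has modulus at least $\frac12$. This replaces $r$ by phases $q^{n_j}r$. Along a subsequence the phases and all entries converge, and the limit is a non-zero bounded solution.

Let $\xi\in\ell^2(\mathbb Z)$ and $w_n=e^{-\varepsilon|n-k|}$. Then $\|B(w\xi)-wB\xi\|_\infty\le2a(e^\varepsilon-1)\|w\xi\|_\infty$. So for a small $\varepsilon$, independent of $k$ and $\xi$,
$$|\xi_k|\le\|w\xi\|_\infty\le2C\|wB\xi\|_2.$$
Squaring and summing over $k$ shows that $B$ is bounded below on $\ell^2(\mathbb Z)$. So is $B^*$, which is the entrywise complex conjugate of $B$. Hence $B$ is invertible, a contradiction. ∎

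**A2.** *Let $\chi\notin\mathbb R$. The continuous function $m(y)=a\langle(\chi-J_+(y))^{-1}e_1,e_1\rangle$ on $\mathbb T$ takes no real values, and its principal logarithm satisfies*
$$\int_{\mathbb T}\log m\,dy=\log a-\int\log(\chi-s)\,d\mu(s).$$

**Proof:** Let $J_n(y)$ be the compression of $J(y)$ to the sites $1,\dots,n$, and define $m_n$ like $m$ with $J_n$ in place of $J_+$. By the spectral theorem, all values of $m$ and the $m_n$ lie in one compact subset of $\mathbb C\setminus\mathbb R$. Since $J_n(y)\to J_+(y)$ strongly, $m_n\to m$ pointwise. Cramer's rule gives
$$\log m_n(y)=\log a+\operatorname{tr}\log(\chi-J_{n-1}(qy))-\operatorname{tr}\log(\chi-J_n(y)).$$
The branches match, because both sides are analytic in $\chi\notin(-\infty,2a+2b]$ and agree for large positive $\chi$.

Put $t_n=\int\operatorname{tr}\log(\chi-J_n(y))\,dy$. By dominated convergence, $t_n-t_{n-1}$ tends to $\log a-\int\log m\,dy$. Hence so does $t_n/n$.

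On the other hand, the diagonal entries of $J_n(y)^k$ and $J(y)^k$ agree at all but at most $2k$ of the sites $1,\dots,n$. By (1.2), $n^{-1}\int\operatorname{tr}J_n(y)^k\,dy\to\int s^k\,d\mu(s)$. Approximating $\log(\chi-s)$ uniformly by polynomials on $[-2a-2b,2a+2b]$, we get $t_n/n\to\int\log(\chi-s)\,d\mu(s)$. ∎
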